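\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\def\proof{\smallskip\noindent{\it Proof.} }
\def\bZ{{\mathbb Z}}
\def\cG{{\mathcal G}}

\begin{document}
\title{A minimal action can be hyperfinite for one measure and free for another}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short, elementary proof of a theorem of
Ceccherini-Silberstein and Elek: the group $\bZ_2*\bZ_2*\bZ_2*\bZ_2$ has a
faithful minimal action on a Cantor set with two ergodic invariant measures
whose equivalence relations are not orbit equivalent. Our action comes from a
skew product over Oxtoby's subshift. It is hyperfinite for one measure and
essentially free for the other.

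\section{Introduction}

\subsection{The result}
A minimal homeomorphism may have several ergodic invariant measures, as Oxtoby
\cite{Ox} showed. By Dye's theorem (see \cite{KM}), orbit equivalence cannot
tell them apart. Ceccherini-Silberstein and Elek \cite{CE} proved that the
non-amenable group
$$\Gamma=\bZ_2*\bZ_2*\bZ_2*\bZ_2=\langle A,B,C,D\mid A^2=B^2=C^2=D^2=1\rangle$$
behaves differently. It has a faithful minimal action on a Cantor set with
ergodic invariant measures $\mu_1,\mu_2$ whose measurable equivalence relations
are not orbit equivalent. The purpose of this note is to give a simple proof
of their result (Theorem \ref{main}), with the additional conclusion that
$\mu_1$ is hyperfinite and $\mu_2$ is essentially free.

All measures are Borel probability measures. Two measure preserving actions are
{\it orbit equivalent} if some measure preserving Borel isomorphism between
conull sets carries one orbit relation onto the other. We call an invariant
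measure
\begin{itemize}
\item {\it essentially free} if almost every point has trivial stabilizer;
\item {\it hyperfinite} if, on a conull Borel set, the orbit relation is an
increasing union of Borel equivalence relations $R_1\subseteq R_2\subseteq\dots$
with finite classes.
\end{itemize}
By its definition, hyperfiniteness is preserved by orbit equivalence.

\subsection{Earlier constructions}
The proof in \cite{CE} assembles an infinite colored graph from long cycles and
finite Cayley graphs of large girth, attached along a hierarchy of nets. The
graph is shown to be repetitive and generic, and two measures on its type space
are distinguished by cost, using Gaboriau's theorem on treeings \cite{Gab}.
Elek \cite[Section 10]{El} later gave a uniformly recurrent subgroup carrying
both a hyperfinite and a non-hyperfinite measure.

The theorem can also be deduced from two general results. Weiss \cite{We}
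constructed, for every countably infinite group, a minimal action which models
all of its free measure preserving actions, and Zucker \cite{Zu} streamlined
the construction. One then uses the existence of orbit inequivalent free
ergodic actions of $\Gamma$ (see e.g.\ \cite{Io}). In that approach minimality
is obtained by inserting patterns along sparser and sparser marker sets in the
group. Let us also mention that faithful hyperfinite profinite actions of
non-amenable groups were found by Grigorchuk and Nekrashevych \cite{GN}, and
topologically free ones by Ab\'ert and Elek \cite{AE}.

\subsection{The skew product}
We start with Oxtoby's system $Y$, on which $\Gamma$ acts through a dihedral
group, and with two of its ergodic measures. There are clopen sets
$U_n\subseteq Y$ whose indicator functions tend to $0$ almost everywhere for
the first measure, and to $1$ for the second (Section \ref{base}). Over $Y$ we
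put a product $\prod_n G_n$ of finite quotients of $\Gamma$, and we let the
generators move the $n$-th coordinate only above $U_n$ (Section \ref{skew}).
On the tail of the product, $\Gamma$ then acts trivially for the first measure
and freely for the second. Minimality does not have to be arranged, because
{\it any} minimal subset carries measures of both kinds (Section
\ref{measures}).

The idea of playing a dihedral action against finite quotients of a free
product comes from \cite{CE}. Moving measures by right translations is a
classical device for compact group extensions (cf.\ \cite{Fu}). Lemmas
\ref{oxtoby} and \ref{tree} are classical too, and we include their proofs.
Apart from the residual finiteness of $\Gamma$, we use only textbook facts from
measure theory and dynamics, chiefly the ergodic decomposition: every invariant
measure is an integral of ergodic ones, and distinct ergodic measures are
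mutually singular. The theory of cost is not needed.

\section{Oxtoby's system}\label{base}

\begin{lemma}[after Oxtoby \cite{Ox}]\label{oxtoby}
There is a minimal action of $\Gamma$ on a closed set
$Y\subseteq\{0,1\}^{\bZ}$, with $C$ and $D$ acting trivially, which has two
distinct ergodic invariant measures $\nu_1,\nu_2$.
\end{lemma}

\proof For $n\geq1$ put $q_n=2^{n^2}$ and
$$P_n=\{j\in\bZ \mid \operatorname{dist}(j,q_{n+1}\bZ)<q_n\}.$$
The set $P_n$ is symmetric, has period $q_{n+1}$ and has density less than
$2q_n/q_{n+1}=4^{-n}$. Let $\omega(j)\in\{0,1\}$ be the parity of the least $n$
with $j\in P_n$. If $|j|<q_n$, then $\omega$ is constant on $j+q_{n+1}\bZ$.
Thus every block of $\omega$ recurs periodically, so the orbit closure $Y$ of
$\omega$ under the shift $T$ is minimal. The reflection $(Ay)(j)=y(-j)$ fixes
$\omega$ and satisfies $ATA=T^{-1}$. Hence $A$, $B=AT$ and $C=D=\mathrm{id}$
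define a minimal action of $\Gamma$ on $Y$.

The measures
$$\theta_n=\frac1{2q_n}\sum_{j=0}^{q_n-1}
\bigl(\delta_{T^j\omega}+\delta_{T^{-j}\omega}\bigr)$$
are $A$-invariant and asymptotically $T$-invariant, so their weak$^*$ limit
points are $\Gamma$-invariant. The integer interval $[0,q_n)$ lies in $P_n$ and
consists of full periods of each of $P_1,\dots,P_{n-1}$. These sets therefore
cover a proportion less than $\sum_{i\geq1}4^{-i}=1/3$ of it. So the
$\theta_n$-measure of the clopen set $\{y\mid y(0)=1\}$ is less than $1/3$ for
even $n$ and greater than $2/3$ for odd $n$. This gives two distinct invariant
measures, and hence two distinct ergodic ones. \qed

\medskip
As $\nu_1$ and $\nu_2$ are mutually singular, there is a Borel set $M$ with
$\nu_1(M)=0$ and $\nu_2(M)=1$. Approximating $M$ with respect to $\nu_1+\nu_2$,
we get clopen sets $U_n\subseteq Y$ with
$$\nu_1(U_n)<2^{-n},\qquad \nu_2(Y\setminus U_n)<2^{-n}.$$
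We define two disjoint invariant Borel sets:
\begin{itemize}
\item $Y_1$ consists of those $y$ for which each point of $\Gamma y$ lies in
only finitely many $U_n$;
\item $Y_2$ consists of those $y$ for which each point of $\Gamma y$ lies in
all but finitely many $U_n$.
\end{itemize}
By the Borel--Cantelli lemma and the invariance of the measures,
$\nu_1(Y_1)=\nu_2(Y_2)=1$.

\section{The main construction}\label{skew}
Since $\Gamma$ is residually finite, it has normal subgroups
$N_1\supseteq N_2\supseteq\dots$ of finite index with trivial intersection. Let
$\pi_n:\Gamma\to G_n=\Gamma/N_n$ be the quotient maps, and put
$$K=\prod_{n=1}^\infty G_n,\qquad X=Y\times K.$$
For $s\in S=\{A,B,C,D\}$ define
\begin{equation}\label{action}
s(y,k)=(sy,k'),\qquad
k'_n=\begin{cases}
\pi_n(s)\,k_n & \text{if both $y$ and $sy$ lie in $U_n$},\\
k_n & \text{otherwise}.
\end{cases}
\end{equation}
This map is continuous, because the sets $U_n$ are clopen. It is an involution,
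because the condition in (\ref{action}) is symmetric in $y$ and $sy$. So we
have an action of $\Gamma$ on $X$ by homeomorphisms. It commutes with the right
translations $(y,k)h=(y,kh)$, $h\in K$.

\begin{lemma}\label{tail}
Let $\gamma\in\Gamma$ and write $\gamma(y,k)=(\gamma y,k')$.
\begin{itemize}
\item[(a)] If $y\in Y_1$, then $k'_n=k_n$ for all large $n$.
\item[(b)] If $y\in Y_2$, then $k'_n=\pi_n(\gamma)k_n$ for all large $n$. In
particular, $\Gamma$ acts freely on $Y_2\times K$.
\end{itemize}
\end{lemma}

\proof Apply the letters of $\gamma$ one at a time. The first coordinate visits
finitely many points of $\Gamma y$. For large $n$, none of them lies in $U_n$
in case (a), and all of them do in case (b). Both formulas now follow from
(\ref{action}). If $\gamma\neq1$, then $\pi_n(\gamma)\neq1$ for all large $n$,
which gives freeness. \qed

\section{The invariant measures}\label{measures}
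Let $Z$ be any minimal non-empty closed invariant subset of $X$. Such a set
exists by compactness.

\begin{proposition}\label{lift}
For $i=1,2$ there is an ergodic invariant measure $\mu_i$ concentrated on
$Z_i=Z\cap(Y_i\times K)$.
\end{proposition}

\proof Let $m$ be the Haar measure of the compact group $K$. The generators
preserve $\nu_i$ and map fibers to fibers by left translations, so they
preserve $\nu_i\times m$. By the ergodic decomposition of this measure, there
is an ergodic invariant measure $\lambda$ on $X$ with $\lambda(Y_i\times K)=1$.

By ergodicity, an open set of positive $\lambda$-measure meets almost every
orbit. Applying this to a countable base, we find a point $x$ with
$\operatorname{supp}\lambda\subseteq\overline{\Gamma x}$. Since $Y$ is minimal,
$Z$ projects onto $Y$, so $xh\in Z$ for some $h\in K$. Then
$$(\operatorname{supp}\lambda)h\subseteq\overline{\Gamma (xh)}=Z.$$
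Right translation by $h$ commutes with $\Gamma$ and preserves $Y_i\times K$.
Hence we may take for $\mu_i$ the image of $\lambda$ under this translation.
\qed

\section{The two equivalence relations}

\begin{proposition}\label{hyper}
The measure $\mu_1$ is hyperfinite.
\end{proposition}

\proof Let $\cG$ be the Schreier graph on $Y$, in which $y$ is joined to $sy$
whenever $s\in S$ and $sy\neq y$. Its degrees are at most $2$, since only $A$
and $B$ move points of $Y$. Fix $y_0\in Y_2$ and open sets
$V_1\supseteq V_2\supseteq\dots$ with intersection $\{y_0\}$. Let $\cG_n$ be
obtained from $\cG$ by deleting all edges that meet $V_n$.

The components of $\cG_n$ are finite. Indeed, by minimality and compactness,
finitely many translates of $V_n$ cover $Y$. So for some $r$ every $r$-ball of
$\cG$ meets $V_n$. An infinite component would contain a simple path of length
$2r$ avoiding $V_n$, and by the degree bound the vertices of this path would
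form an entire $r$-ball of $\cG$.

Declare two points $(y,k),(y',k')\in Z_1$ to be $R_n$-equivalent if
\begin{itemize}
\item they lie in the same $\Gamma$-orbit,
\item $y$ and $y'$ lie in the same component of $\cG_n$, and
\item $k_j=k'_j$ for all $j>n$.
\end{itemize}
The $R_n$ form an increasing sequence of Borel equivalence relations with
finite classes. Two points in the same orbit satisfy the second condition for
large $n$, since a finite path in $Y_1$ misses $y_0$ and hence eventually
misses $V_n$. They satisfy the third for large $n$ by Lemma \ref{tail}(a). Thus
$\bigcup_nR_n$ is the orbit relation on $Z_1$. \qed

\begin{lemma}\label{tree}
An essentially free $\Gamma$-invariant measure $\mu$ is not hyperfinite.
\end{lemma}

\proof Suppose that relations $R_n$ witness hyperfiniteness on a conull set. We
may assume that this set is invariant and that $\Gamma$ acts freely on it. The
Schreier graph of each orbit is then a $4$-regular tree. Let $d_n(x)$ be the
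number of $s\in S$ with $(x,sx)\in R_n$. Each $R_n$-class $[x]$ spans a finite
forest, so the average of $d_n$ over $[x]$ is less than $2$. Put
$f(x,x')=d_n(x)/|[x]|$ if $(x,x')\in R_n$, and $f(x,x')=0$ otherwise. By
invariance,
\begin{align*}
\int d_n\,d\mu
&=\sum_{\gamma\in\Gamma}\int f(x,\gamma x)\,d\mu(x)
=\sum_{\gamma\in\Gamma}\int f(\gamma^{-1}x,x)\,d\mu(x)\\
&=\int\frac1{|[x]|}\sum_{x'\in[x]}d_n(x')\,d\mu(x)\leq2.
\end{align*}
But $d_n$ increases to $4$ almost everywhere, a contradiction. \qed

\section{The main theorem}

\begin{theorem}\label{main}
The group $\Gamma=\bZ_2*\bZ_2*\bZ_2*\bZ_2$ has a faithful minimal action by
homeomorphisms on a Cantor set $Z$, with ergodic invariant measures $\mu_1$ and
$\mu_2$ such that $\mu_1$ is hyperfinite and $\mu_2$ is essentially free. The
measurable equivalence relations of $(\Gamma,Z,\mu_1)$ and $(\Gamma,Z,\mu_2)$
are not orbit equivalent.
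\end{theorem}

\proof Take $Z$, $\mu_1$ and $\mu_2$ from Section \ref{measures}. By Lemma
\ref{tail}(b), $\mu_2$ is essentially free. Hence the action on $Z$ is faithful
and $Z$ is infinite. An infinite compact minimal system has no isolated points,
and $X$ is metrizable and zero-dimensional, so $Z$ is a Cantor set. The measure
$\mu_1$ is hyperfinite by Proposition \ref{hyper}, whereas $\mu_2$ is not, by
Lemma \ref{tree}. So the two relations are not orbit equivalent. \qed

\vskip 0.1in
\noindent{\bf Note:} As in \cite{CE}, the two relations also have different
costs. A hyperfinite relation with infinite classes has cost $1$, and a free
measure preserving action of $\Gamma$ has cost $2$ \cite{Gab}. The example of
\cite{CE} has one further feature, proved there separately from the main
theorem: all of its Schreier graphs are amenable. Our example does not share
it, since $\mu_2$-almost every Schreier graph is a $4$-regular tree.

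\end{document}
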